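\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\XX{\mathbf{X}}
\def\AA{\mathbf{A}}
\def\KK{\mathbf{K}}
\def\II{\mathbf{I}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\St{\mathbb{S}}
\def\DD{\mathbb{D}}
\def\CC{\mathbb{C}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\Pol{\mathbf{\Pi}}
\def\eps{\varepsilon}

\begin{document}
\title{Sufficiency of chattering and deterministic stationary policies\\
without uniform absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
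For a uniformly absorbing Markov decision process with $d$ bounded reward functions, Dufour and Prieto-Rumeau proved that every performance vector is attained by a chattering stationary policy of order $d+1$, and later that it is attained by a mixture of $d+1$ deterministic stationary policies. If the model is also atomless, one deterministic stationary policy is enough, by the Feinberg-Piunovskiy Theorem. We remove uniform absorption and boundedness from all three results. In an arbitrary model with measurable state space, consider a policy with absolutely summable rewards that is either stationary or absorbed with probability one. We show that its performance vector is attained by a chattering stationary policy of order $d+1$, and by a deterministic stationary policy if the model is atomless. The expected absorption time may be infinite, and nothing is assumed about the other policies. If all deterministic stationary policies are absorbed with probability one, the vector is attained by a mixture of $d+1$ of them, and by a stationary policy with at most $d$ randomizations in the whole state space.
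\end{abstract}

\section{Introduction}\label{sec-1}

We study a discrete-time Markov decision process (MDP) with measurable state space $\XX$, Borel action space $\AA$, a fixed initial distribution and an $\RR^d$-valued reward function $r$. Rewards cease at the entrance time $T$ of an absorbing set $\Delta$. The performance vector $\cR(\pi)$ of a policy $\pi$ is its expected total reward. We ask whether the same vector can be obtained from the set $\DD$ of deterministic stationary policies, or from the set $\CC_n$ of chattering stationary policies of order $n$, which use at most $n$ actions in each state. The set of all policies is denoted by $\Pol$.

A model is \emph{absorbing} if $\EE_\pi[T]<\infty$ for all $\pi$. It is \emph{uniformly absorbing} if, moreover, the series $\sum_t\PP_\pi\{T>t\}$ converges uniformly in $\pi$. The second property is strictly stronger \cite[Section 3]{FP19}, and the known answers to our question depend on it. For uniformly absorbing atomless Borel models with bounded rewards, Feinberg and Piunovskiy \cite[Theorem 3.8]{FP19} proved that $\cR(\DD)=\cR(\Pol)$; they also treated some unbounded rewards by weighted norms. Dufour and Prieto-Rumeau \cite[Theorems 5.6 and 5.7]{DP1} extended the theorem to measurable state spaces and proved that $\cR(\CC_{d+1})=\cR(\Pol)$ when atoms are allowed. In \cite{DP2} they strengthened the latter conclusion to mixtures of $d+1$ deterministic stationary policies, again under uniform absorption and for bounded rewards. These are the closest results to ours.

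The results we know beyond uniform absorption either give up stationarity or concern optimal values only. Deterministic \emph{Markov} policies are sufficient in atomless Borel models \cite{FP02}. Finite mixtures of deterministic \emph{history-dependent} policies in countable models are studied in \cite{MR}. For one criterion, randomized and deterministic stationary policies yield the same supremum \cite{F92}. Under continuity and compactness conditions, constrained problems have optimal solutions that are finite mixtures of deterministic stationary policies \cite{FR,PZ1}.

\medskip

Call a policy \emph{summable} if $\EE_\pi\sum_t|r(X_t,A_t)|<\infty$, and \emph{proper} if $\PP_\pi\{T<\infty\}=1$. Let $\pi$ be a summable policy which is proper or stationary. The model need not be absorbing and $r$ need not be bounded. We prove the following.
\begin{enumerate}[label=\arabic*),leftmargin=*]
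\item Some summable $\gamma\in\CC_{d+1}$ satisfies $\cR(\gamma)=\cR(\pi)$ (Theorem \ref{th-chat}).
\item If every policy in $\DD$ is proper, $\cR(\pi)$ is attained by a mixture of at most $d+1$ policies in $\DD$. It is also attained by a stationary policy that randomizes only on atoms and uses at most $d$ additional actions \emph{in total} (Theorem \ref{th-few}). A count of this kind is known for optimal policies of countable discounted models under compactness conditions \cite{FSh}.
\item If the model is atomless, some summable $\phi\in\DD$ satisfies $\cR(\phi)=\cR(\pi)$ (Theorem \ref{th-det}).
\end{enumerate}
The new policies are proper whenever $\pi$ is. In particular, the sufficiency theorems of \cite{FP19,DP1,DP2} hold for all absorbing models (Corollary \ref{cor}). To our knowledge even this special case is new. The examples in Remark \ref{rem-sharp} show that the numbers $d$ and $d+1$ are optimal and that the properness hypotheses cannot be omitted.

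\medskip

Two tools of the earlier proofs are lost here. The set of occupation measures need not be compact \cite{PZ2}, and an infinite occupation measure need not be generated by a stationary policy \cite{FSo}. For 1), we first match the performance vector by a stationary policy without matching the occupation measure. This combines Ornstein's idea \cite{O} of freezing a policy on larger and larger sets with a relative interior argument, a device also central to \cite{DP1}. We then apply Carath\'eodory's theorem state by state, as \cite{DP1} does one stage at a time, and prevent any loss of reward at infinity by an excessive function of the type used in potential theory. For 2), we find an extreme point by a de la Vall\'ee Poussin argument and analyze it with the one-stage perturbations of \cite[Section 3]{DP1}. For 3), we apply 2) on sets to which the process rarely returns and conclude by Ekeland's principle.

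\medskip

Section \ref{sec-2} describes the model. Section \ref{sec-3} passes from proper policies to stationary ones. Results 1), 2) and 3) are proved in Sections \ref{sec-4}, \ref{sec-5} and \ref{sec-6}.

\paragraph{Notation and terminology.}
We keep the notation of \cite{DP1} where possible. The Euclidean norm is $|\cdot|$ and the indicator of $B$ is $\II_B$. For a measure $\mu$, we write $\mu(f)$ for the integral of $f$ and $\mu\mathbb I_B$ for the restriction to $B$. For a kernel $Q$, the symbols $Qf$, $\mu Q$ and $\mu\otimes Q$ have their usual meaning. The marginal on $\XX$ of a measure $\mu$ on $\XX\times\AA$ is $\mu^\XX$. Unless stated otherwise, subsets of measurable spaces and functions on them are measurable.

We recall four known results.

\begin{lemma}\label{lem-tools}
Let $(\XX,\mathfrak X)$ be a measurable space and $\mathbf Y$ a Borel space.
\begin{enumerate}[label=(\alph*)]
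\item \textup{\cite[Lemma 1.1]{DP1}} Let $\KK\subset\XX\times\mathbf Y$ contain the graph of a measurable function. A finite measure $\mu$ carried by $\KK$ can be written $\mu^\XX\otimes\sigma$, where $\sigma$ is a stochastic kernel and each $\sigma(\cdot|x)$ is carried by the $x$-section of $\KK$.
\item \textup{\cite[Theorem III.22]{CV}} A set in $\mathfrak X\otimes\mathfrak B(\mathbf Y)$ with nonempty $x$-sections contains the graph of a universally measurable function.
\item \textup{\cite{RW}} If an integrable random vector takes its values in a convex subset of $\RR^n$, its mean lies in that subset.
\item \textup{\cite{E}} Let $\Phi$ be a nonnegative lower semicontinuous real function on a nonempty complete metric space, and let $\eps>0$. There is a point $z$ with $\Phi(z')\ge\Phi(z)-\eps\operatorname{dist}(z,z')$ for all $z'$.
\end{enumerate}
\end{lemma}

\section{The Markov control model}\label{sec-2}

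This section fixes the model and collects the facts on occupation measures that we need.

\subsection{The model}

The model $\mathsf M=(\XX,\AA,\{\AA(x)\}_{x\in\XX},Q,\eta,r)$ has the following components.
\begin{itemize}
\item The state space $(\XX,\mathfrak X)$ is a measurable space, and the action space $\AA$ is a Borel space.
\item The set $\KK=\{(x,a):a\in\AA(x)\}$ belongs to $\mathfrak X\otimes\mathfrak B(\AA)$ and contains the graph of a measurable function $\theta$.
\item $Q$ is a stochastic kernel on $\XX$ given $\XX\times\AA$, and $\eta$ is the initial distribution.
\item $r:\XX\times\AA\to\RR^d$ is measurable.
\end{itemize}
We fix a set $\Delta\in\mathfrak X$, possibly empty, such that $Q(\Delta|x,a)=1$ and $r(x,a)=0$ for $x\in\Delta$.

A policy $\pi\in\Pol$ draws the action $A_t\in\AA(X_t)$ from a stochastic kernel $\pi_t$ given the history. The law of the process is $\PP_\pi$, or $\PP_{x,\pi}$ if it starts at $x$. Let $\St$ be the set of stochastic kernels $\sigma$ on $\AA$ given $\XX$ with $\sigma(\AA(x)|x)=1$ for all $x$. A Markov policy is a sequence in $\St$, and stationary policies are identified with elements of $\St$. The set $\DD\subset\St$ consists of the measurable selectors of $\KK$. The set $\CC_n$ consists of the kernels $\sum_{i=1}^n\beta_i(x)\delta_{\phi_i(x)}\in\St$ with $\phi_i\in\DD$ and measurable $\beta_i\ge0$. For $\sigma\in\St$ and $E\subset\XX$ we put
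\[
g_\sigma(x)=\int g(x,a)\sigma(da|x),\qquad Q_\sigma(\cdot|x)=\int Q(\cdot|x,a)\sigma(da|x),\qquad G_\sigma=\sum_{t\ge0}Q_\sigma^t,
\]
\[
\rho(E)=\inf\{t\ge0:X_t\notin E\},\qquad T=\rho(\Delta^c).
\]

\subsection{Proper policies and atomless models}

Let $\nu^\pi_t=\PP_\pi\{(X_t,A_t)\in\cdot\,,\,T>t\}$, and let $q_t^\pi$ be its marginal on $\XX$. The occupation measure $\mu_\pi=\sum_t\nu_t^\pi$ may be infinite, and even fail to be $\sigma$-finite.

\begin{definition}
A policy $\pi$ is \emph{summable} if $\mu_\pi(|r|)<\infty$, and then $\cR(\pi)=\mu_\pi(r)$. It is \emph{proper} if $\PP_\pi\{T<\infty\}=1$. We write $\Pol_0$ for the set of summable policies that are proper or stationary.
\end{definition}

Set
\[
\chi(x,a)=\II_{\Delta^c}(x)\,Q(\Delta|x,a),\qquad c=|r|+\chi .
\]
We call $c$ the cost. Since $\mu_\pi(\chi)=\PP_\pi\{0<T<\infty\}$, a policy is proper if and only if $\mu_\pi(\chi)=\eta(\Delta^c)$, and summable if and only if $\mu_\pi(c)<\infty$.

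\begin{definition}[{\cite[Definition 2.12]{DP1}}]\label{def-atomless}
The model is \emph{atomless} if $\eta\mathbb I_{\Delta^c}$ has no atoms and, for some countably generated $\sigma$-algebra $\mathfrak X_0\subset\mathfrak X$, none of the measures $Q(\cdot\cap\Delta^c|x,a)$ has an atom on $\mathfrak X_0$.
\end{definition}

We say that $\pi$ \emph{uses $\tau\in\St$ on $E$} if $\nu_t^\pi=q_t^\pi\otimes\tau$ on $E\times\AA$ for all $t$. The two parts of the next lemma go back to \cite{DS} and \cite{B}.

\begin{lemma}\label{lem-markov}
\begin{enumerate}[label=(\alph*)]
\item A sequence $(\nu_t)$ of finite measures carried by $\KK$ equals $(\nu_t^\pi)$ for some $\pi$ if and only if
\begin{equation}\label{eq-flow}
\nu_0^\XX=\eta\mathbb I_{\Delta^c},\qquad \nu_{t+1}^\XX=\nu_tQ\mathbb I_{\Delta^c}\quad(t\ge0).
\end{equation}
One can take $\pi$ Markov and, if it uses $\tau$ on $E$, with $\pi_t=\tau$ on $E$ for all $t$.
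\item If $0<\beta<1$ and $\sigma\in\St$ disintegrates $\sum_t\beta^t\nu_t^\pi$, then $\sum_t\beta^t\nu_t^\sigma=\sum_t\beta^t\nu_t^\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), necessity is clear. For sufficiency, let $\pi_t$ be any disintegration of $\nu_t$ and use induction. In (b), both $\sum\beta^tq_t^\pi$ and $\sum\beta^tq_t^\sigma$ are fixed points of $\lambda\mapsto(\eta+\beta\lambda Q_\sigma)\mathbb I_{\Delta^c}$, which is a contraction in total variation.
\end{proof}

By (a), we may form countable mixtures of policies and describe policies by means of auxiliary random variables. Markov policies are always taken in the version described in (a).

Let $E\subset\Delta^c$, and suppose that $\tau\in\St$ is applied outside $E$. Let $\hat\eta$ be the law of the state at the first visit to $E$. Let $\hat Q(\cdot|x,a)$ be the law of the state at the next visit to $E$ after $a$ is played at $x\in E$. Both may have mass less than one. We call them the \emph{embedded} initial law and kernel. The next lemma is an embedded form of a standard fact on finite occupation measures; compare \cite[Lemma 4.2]{FR}.

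\begin{lemma}\label{lem-embed}
If $\pi$ uses $\tau$ outside $E\subset\Delta^c$ and $\mu_\pi^\XX(E)<\infty$, then $\mu_\pi=\mu_\sigma$ for some $\sigma\in\St$.
\end{lemma}
\begin{proof}
Take $\pi$ Markov. Let $\nu$ be the restriction of $\mu_\pi$ to $E\times\AA$, and write $\nu=\nu^\XX\otimes\sigma$ with $\sigma=\tau$ outside $E$. Then $\nu^\XX=\hat\eta+\nu^\XX\hat Q_\sigma$, whereas $\mu_\sigma^\XX\mathbb I_E=\sum_j\hat\eta\hat Q_\sigma^j$ is the minimal solution of this equation. Hence $\vartheta=\nu^\XX-\mu_\sigma^\XX\mathbb I_E$ is a finite nonnegative $\hat Q_\sigma$-invariant measure. It is therefore carried by
\[
C=\{x\in E:\hat Q_\sigma^n(E|x)=1\text{ for all }n\}.
\]
For $x\in C$ we have $\hat Q_\sigma(C|x)=1$, so $\hat Q(C|\cdot)=1$ holds $\nu$-a.e.\ on $C\times\AA$. Thus, under $\pi$, each visit to $C$ is almost surely followed by another. As $\nu^\XX(C)<\infty$, we get $\nu^\XX(C)=0$ and $\vartheta=0$. So $\mu_\pi=\mu_\sigma$ on $E\times\AA$.

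Let $F=\Delta^c\setminus E$. Decomposing according to the last visit to $E$, both measures are equal on $F\times\AA$ to $\sum_j(\eta+\nu Q)\mathbb I_F(Q_\tau\mathbb I_F)^j\otimes\tau$.
\end{proof}

\section{Sufficiency of randomized stationary policies}\label{sec-3}

The goal of this section is to match the performance of a proper summable policy by a stationary one. We first construct a stationary policy that is almost as cheap and retains a prescribed behavior at infinity. Readers interested only in the case $\EE_\pi[T]<\infty$ can replace this section by Lemma \ref{lem-embed} with $E=\Delta^c$.

For a given summable Markov policy $\pi$ we write $\nu_t=\nu_t^\pi$, $q_t=q_t^\pi$ and
\[
m=\sum_t2^{-t}q_t,\qquad p_t=\frac{dq_t}{dm},\qquad I(x)=\{t:p_t(x)>0\},
\]
with $p_t=0$ on $\Delta$. We let $w_t(x)$ be the expected total cost of the policy $(\pi_t,\pi_{t+1},\dots)$ started at $x$. Note that $q_t(w_t)=\sum_{s\ge t}\nu_s(c)\to0$.

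\subsection{A construction of Ornstein type}

Fix a set $\KK'\subset\KK$ and a real function $H$ on $\XX$ such that
\begin{equation}\label{eq-H}
H=0\text{ on }\Delta,\qquad H\ge1\text{ on }\Delta^c,\qquad H(x)\le c(x,a)+QH(x,a)\text{ on }\KK'.
\end{equation}
Call a policy $\pi$ \emph{regular} if it is summable, $\mu_\pi$ is carried by $\KK'$, and $\EE_\pi H(X_n)\to0$. Regular policies are proper, and finite mixtures of regular policies are regular.

Write $c_t=c(X_t,A_t)$. Suppose that $\mu_\pi$ is carried by $\KK'$. Let $\rho\le\rho'$ be stopping times, $\Gamma$ an event determined at time $\rho$, and $l\in\NN$. Iterating \eqref{eq-H} gives
\begin{equation}\label{eq-dynkin}
\EE_\pi[H(X_\rho);\Gamma,\rho\le l]\le\EE_\pi\Big[\sum_{t\ge\rho}c_t;\Gamma\Big]+\EE_\pi H(X_{\rho'\wedge l}).
\end{equation}
For regular $\pi$, taking $\rho'=\infty$ and letting $l\to\infty$ yields
\begin{equation}\label{eq-tail}
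\EE_\pi[H(X_\rho);\Gamma,\rho<\infty]\le\EE_\pi\Big[\sum_{t\ge\rho}c_t;\Gamma\Big].
\end{equation}
Both inequalities remain valid when the history includes the auxiliary randomizations made so far.

\begin{lemma}\label{lem-freeze}
Let $\pi$ be a regular Markov policy that uses $\tau_0$ on $E_0\subset\Delta^c$, and let $\eps>0$. There exist a set $E$ with $E_0\subset E\subset\Delta^c$, a kernel $\sigma\in\St$ equal to $\tau_0$ on $E_0$, and a regular Markov policy $\pi'$ using $\sigma$ on $E$, such that
\[
\mu_{\pi'}(c)\le\mu_\pi(c)+\eps,\qquad \EE_{\pi'}H(X_{\rho(E)})\le\eps .
\]
\end{lemma}
\begin{proof}
Let $J(x)=\inf_{t\in I(x)}w_t(x)$ on $\Delta^c$ and $J=0$ on $\Delta$. By \eqref{eq-tail}, $H\le w_t<\infty$ holds $q_t$-a.e. Hence $1\le H\le J<\infty$ holds $m$-a.e. Also $J\le w_t$ holds $q_t$-a.e. Let $t(x)$ be the least $t\in I(x)$ with $w_t(x)\le2J(x)$, and put $t(x)=0$ if there is none.

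Fix $N>0$ and $\beta\in(0,1)$, to be chosen below. Let $\sigma$ disintegrate $\sum\beta^t\nu_t$, with $\sigma=\tau_0$ on $E_0$. Let $\zeta\ge1$ be an independent random time with $\PP\{\zeta>t\}=\beta^t$, and put
\[
u(x)=\EE_{x,\sigma}\sum_{t<\zeta}c_t,\qquad b(x)=\EE_{x,\sigma}J(X_\zeta).
\]
By Lemma \ref{lem-markov}(b) and the equality $q_0^\sigma=q_0$,
\begin{equation}\label{eq-ub}
\eta(u)\le\mu_\pi(c),\qquad \eta(b)\le(1-\beta)\sum_{t\ge1}\beta^{t-1}q_t(w_t)\longrightarrow0\quad\text{as }\beta\uparrow1 .
\end{equation}
Define
\[
E'=\{x\notin\Delta: u(x)\le NJ(x),\ b(x)\le J(x)/4\},\qquad E=E_0\cup E' .
\]

The policy $\pi'$ alternates between two kinds of runs, beginning with the first kind.
\begin{itemize}
\item A \emph{$\sigma$-run} applies $\sigma$ for a number of steps given by a fresh copy of $\zeta$.
\item A \emph{$\pi$-run} started at $x$ applies $\pi_{t(x)},\pi_{t(x)+1},\dots$ until the state is in $E'$. Its length may be zero or infinite.
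\end{itemize}
This policy uses $\sigma$ on $E$. Before time $T$, all its state laws are absolutely continuous with respect to $m$, and all its state-action laws with respect to $\mu_\pi$. Indeed, $\sigma$-runs preserve this property because $m\otimes\sigma\ll\mu_\pi$. In a $\pi$-run, the part of the starting law on $\{t(x)=s\}$ is absolutely continuous with respect to $q_s$, and so its state law $i$ steps later is absolutely continuous with respect to $q_{s+i}$. The almost everywhere inequalities above may therefore be used along the process.

\emph{Cost.} Let $j_k$ be the expectation of $J$ at the end of the $k$th $\sigma$-run, counting zero if this run does not occur. Then $j_1=\eta(b)$. Since $w_{t(x)}(x)\le2J(x)$ and $J\le w_t$, the expected cost of the following $\pi$-run plus the expectation of $J$ at its end is at most $2j_k$. The next $\sigma$-run starts in $E'$. Its expected cost is thus at most $2Nj_k$, and $j_{k+1}\le j_k/2$. Writing $\zeta$ for the length of the first run, we obtain
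\begin{equation}\label{eq-after}
\EE_{\pi'}\sum_{t\ge\zeta}c_t\le4(N+1)\eta(b),\qquad \mu_{\pi'}(c)\le\mu_\pi(c)+4(N+1)\eta(b).
\end{equation}

\emph{Regularity.} It remains to check that $\EE_{\pi'}J(X_n)\to0$. The expected sum of $J$ along a $\sigma$-run started at $x$ is $J(x)+\frac\beta{1-\beta}b(x)$. Since $\eta(J)+\sum_kj_k<\infty$, the contribution of $\sigma$-runs to $\EE_{\pi'}J(X_n)$ is summable in $n$. A $\pi$-run started at time $s$ in state $x$ contributes, at time $n\ge s$, at most the expected cost from step $n-s$ onward of the uninterrupted policy $(\pi_{t(x)},\pi_{t(x)+1},\dots)$ started at $x$. This quantity tends to zero as $n\to\infty$ and is bounded by $2J(x)$. As $\sum_kj_k<\infty$, dominated convergence applies.

\emph{Exit from $E$.} Let $\rho=\rho(E)$, which is finite because $\pi'$ is proper. Since $X_\rho\notin E'$, we have $H\le J\le u/N+4b$ at $X_\rho$. By the lack of memory of $\zeta$,
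\[
\EE_{\pi'}[u(X_\rho);\rho<\zeta]\le\eta(u),\qquad \EE_{\pi'}[b(X_\rho);\rho<\zeta]\le\eta(b).
\]
On $\{\rho\ge\zeta\}$ we use \eqref{eq-tail} and \eqref{eq-after}. Altogether,
\[
\EE_{\pi'}H(X_\rho)\le\mu_\pi(c)/N+(4N+8)\eta(b).
\]
Choose $N$ large, and then $\beta$ close to $1$ by \eqref{eq-ub}. Finally replace $\pi'$ by its Markov version. This does not change the law of $X_\rho$, which is determined by $\sigma$.
\end{proof}

\begin{proposition}\label{prop-orn}
If $\pi$ is regular and $\eps>0$, there is a regular $\tau\in\St$ with $\mu_\tau(c)\le\mu_\pi(c)+\eps$.
\end{proposition}
\begin{proof}
Starting from $E_0=\emptyset$, apply Lemma \ref{lem-freeze} repeatedly with $\eps_k=2^{-k}\eps$, $k\ge1$. We obtain increasing sets $E_k\subset\Delta^c$, regular Markov policies $\pi^k$, and a single $\tau\in\St$ such that $\pi^k$ uses $\tau$ on $E_k$. With $\rho_k=\rho(E_k)$, they satisfy $\mu_{\pi^k}(c)\le\mu_\pi(c)+\eps$ and $\EE_{\pi^k}H(X_{\rho_k})\le\eps_k$.

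The process stopped at $\rho_k$ has the same law under $\tau$ and $\pi^k$. Hence $\rho_k$ is finite $\PP_\tau$-a.s.\ and $\PP_\tau\{\rho_k<T\}\le\eps_k$. So, almost surely, $\rho_k=T<\infty$ for large $k$. By monotone convergence, $\mu_\tau$ is carried by $\KK'$ and $\mu_\tau(c)\le\mu_\pi(c)+\eps$. For $l\ge n$, inequality \eqref{eq-dynkin} gives
\[
\EE_\tau H(X_{\rho_k\wedge n})\le\EE_\tau\sum_{t\ge\rho_k\wedge n}c_t+\eps_k+\EE_{\pi^k}H(X_l).
\]
Let $l\to\infty$ and then $k\to\infty$. By Fatou's lemma, $\EE_\tau H(X_n)\le\EE_\tau\sum_{t\ge n}c_t$, which tends to zero.
\end{proof}

By homogeneity, the proposition holds with any finite measure in place of $\eta$.

\subsection{Matching the performance vector}

\begin{theorem}\label{th-stat}
For every proper summable policy $\pi$ there is a proper summable $\sigma\in\St$ with $\cR(\sigma)=\cR(\pi)$.
\end{theorem}
\begin{proof}
Take $\pi$ Markov and put $\alpha=\cR(\pi)$.

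\emph{Step 1: choice of $H$ and $\KK'$.} Let $v_t(x)$ be the expected total reward of $(\pi_t,\pi_{t+1},\dots)$ from $x$ if $w_t(x)<\infty$, and zero otherwise. For $s,t\in\NN$ put
\[
\lambda_{s,t}=\big((p_s\wedge p_t)\,m\big)\otimes\pi_t,\qquad D_{s,t}(x,a)=r(x,a)+Qv_{t+1}(x,a)-v_s(x).
\]
The function $D_{s,t}$ is defined $\lambda_{s,t}$-a.e.\ and is integrable, and
\begin{equation}\label{eq-D}
\int D_{s,t}(x,a)\pi_t(da|x)=v_t(x)-v_s(x)\qquad (p_s\wedge p_t)\,m\text{-a.e.}
\end{equation}
Let $L$ be a linear subspace of $\RR^d$ of least dimension such that $D_{s,t}\in L$ holds $\lambda_{s,t}$-a.e.\ for all $s,t$. Let $\Theta$ be the orthogonal projection onto $L^\perp$. Put $h(x)=\Theta v_{\min I(x)}(x)$, with $h(x)=0$ if $I(x)=\emptyset$. By \eqref{eq-D}, $h=\Theta v_t$ holds $q_t$-a.e.\ for every $t$. Since $\Theta D_{t,t}=0$ holds $\nu_t$-a.e., \eqref{eq-flow} shows that $\mu_\pi$ is carried by
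\[
\KK'=\{(x,a)\in\KK: Q|h|(x,a)<\infty,\ h(x)=\Theta r(x,a)+Qh(x,a)\}.
\]
The function $H=\II_{\Delta^c}+|h|$ satisfies \eqref{eq-H}. The policy $\pi$ is regular, because $q_n(H)\le\PP_\pi\{T>n\}+q_n(w_n)$.

For any regular $\pi'$, the integrals $q_n^{\pi'}(|h|)$ are finite by \eqref{eq-tail} and tend to zero. Summing the identities $q_n^{\pi'}(h)=\nu_n^{\pi'}(\Theta r)+q_{n+1}^{\pi'}(h)$ gives $\Theta\cR(\pi')=\eta(h)$. So the convex set $\mathcal V$ of performance vectors of regular policies is contained in $\alpha+L$.

\emph{Step 2: $\alpha$ is interior to $\mathcal V$ relative to $\alpha+L$.} Fix $s,t$ and $\Gamma\subset\XX\times\AA$, and modify $\pi$ at time $s$ as follows. With probability $((p_s\wedge p_t)/p_s)(X_s)$, where $0/0=0$, draw a trial action $a$ from $\pi_t(\cdot|X_s)$. If $(X_s,a)\in\Gamma$, play $a$ and continue with $\pi_{t+1},\pi_{t+2},\dots$. In all other cases continue with $\pi_s,\pi_{s+1},\dots$. The resulting policy $\pi'$ satisfies $\nu_n^{\pi'}\le\nu_n+\nu_{n-s+t}$ for $n\ge s$. It is therefore regular, and
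\[
\cR(\pi')=\alpha+\int_\Gamma D_{s,t}\,d\lambda_{s,t}.
\]
If $\alpha$ were not interior, some nonzero $\xi\in L$ would satisfy $\xi\cdot(y-\alpha)\le0$ for all $y\in\mathcal V$. Then $\xi\cdot D_{s,t}\le0$ holds $\lambda_{s,t}$-a.e.\ for all $s,t$. Using \eqref{eq-D} for both $(s,t)$ and $(t,s)$, we find that $\xi\cdot D_{s,t}=0$ a.e. This contradicts the minimality of $L$.

Consequently there are finitely many regular policies $\pi^i$ whose performance vectors are the vertices of a simplex of dimension $\dim L$ with $\alpha$ in its relative interior. Choose $\eps>0$ such that $\alpha$ stays in the convex hull when each vertex is moved by at most $5\eps$ within $\alpha+L$.

\emph{Step 3: a common stationary continuation.} Let $\bar\nu_t=\sum_i\nu_t^{\pi^i}$ and $\bar q_t=\bar\nu_t^\XX$. Choose $n$ with $\sum_{t\ge n}\bar\nu_t(c)\le\eps$. For $\delta>0$, the sequence $(\bar\nu_{n+t}+\delta\sum_{s<n}\bar\nu_{s+t})_{t\ge0}$ satisfies \eqref{eq-flow} for the initial measure
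\[
\lambda=\bar q_n+\delta\sum_{s<n}\bar q_s .
\]
It defines a policy that is regular for $\lambda$, with cost at most $2\eps$ if $\delta$ is small. Proposition \ref{prop-orn} gives $\tau\in\St$, regular for $\lambda$, with $\lambda(G_\tau c_\tau)\le3\eps$.

The sets $F_k=\{x\notin\Delta:\PP_{x,\tau}\{T\le k\}\ge1/2\}$ increase to a set carrying $\lambda$. Summing the inequalities $\PP_{x,\tau}\{X_t\in F_k\}\le2\PP_{x,\tau}\{t<T\le t+k\}$ over $t$ gives $G_\tau\II_{F_k}\le2k$.

Let $\tilde\pi^i$ apply $\pi^i$ before time $\rho=n\wedge\rho(F_k)$ and $\tau$ from then on. On $\Delta^c$, the law of $X_\rho$ is bounded by $\bar q_n+\sum_{s<n}\bar q_s\mathbb I_{F_k^c}$, and hence by a multiple of $\lambda$. So $\tilde\pi^i$ is regular. As $k\to\infty$, dominated convergence shows that the expected cost from time $\rho$ on is at most $3\eps+o(1)$ under $\tilde\pi^i$, and at most $\eps+o(1)$ under $\pi^i$. Fix $k$ such that $|\cR(\tilde\pi^i)-\cR(\pi^i)|\le5\eps$ for all $i$.

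By Steps 1 and 2, some mixture of the $\tilde\pi^i$ has performance vector $\alpha$. This mixture is proper and summable, uses $\tau$ outside $F_k$, and spends expected time at most $n+2k$ in $F_k$. By Lemma \ref{lem-embed}, a stationary policy has the same occupation measure, and that policy has the required properties.
\end{proof}

\section{Sufficiency of chattering stationary policies}\label{sec-4}

If $v$ is the value function of $\sigma\in\St$, Carath\'eodory's theorem provides a kernel $\gamma$ of order $d+1$ with $v=r_\gamma+Q_\gamma v$. This alone does not make $v$ the value function of $\gamma$. We add one inequality which does, and which requires no extra action.

\begin{lemma}\label{lem-W}
Let $\sigma\in\St$ and let $g\ge0$ be a function on $\XX\times\AA$. For $k\ge1$ put
\[
w=G_\sigma g_\sigma,\qquad E_k=\Big\{w\le k,\ \sum_{t<k}Q_\sigma^tg_\sigma\ge1/k\Big\},\qquad e=\sum_{k\ge1}2^{-k}k^{-2}\II_{E_k}.
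\]
\begin{enumerate}[label=(\alph*)]
\item The sets $E_k$ increase to $\{0<w<\infty\}$, and $G_\sigma\II_{E_k}\le k^2w$.
\item Suppose that $g=c$ and that $\sigma$ is summable. There exist $W:\XX\to[0,\infty]$ and integers $k_j\uparrow\infty$ such that
\[
\eta(W)<\infty,\qquad W\ge c_\sigma+e+Q_\sigma W,\qquad W\ge w,\qquad W\ge jw\ \text{ outside }E_{k_j},
\]
and $W=0$ on $\{w=0,\,W<\infty\}$. If $\sigma$ is proper, one can also arrange that $w\ge1$ on $\{W<\infty\}\setminus\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first claim is clear. For the second, apply $G_\sigma$ to $\II_{E_k}\le k\sum_{t<k}Q_\sigma^tg_\sigma$.

(b) Let $W_k(x)=\EE_{x,\sigma}\sum_{t\ge\rho(E_k)}c_t\le w(x)$. We have $W_k=Q_\sigma W_k$ on $E_k$, and $W_k=w\ge Q_\sigma W_k$ outside $E_k$. Under $\PP_\sigma$, all the $w(X_t)$ are finite. So $\rho(E_k)$ increases to the hitting time of $\{w=0\}$, from which time no cost is incurred. By dominated convergence $\eta(W_k)\to0$. Choose $k_j\uparrow\infty$ with $\sum_j\eta(W_{k_j})<\infty$ and set
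\[
W=w+G_\sigma e+\sum_{j\ge1}W_{k_j}.
\]
Since $G_\sigma e\le w$ by (a), this function has the stated properties.

If $\sigma$ is proper, redefine $W=\infty$ on $\{x:\PP_{x,\sigma}\{T=\infty\}>0\}$. This set is $\eta$-null and cannot be entered from its complement under $\sigma$, so the properties persist. At the other points of $\Delta^c$ we have $w\ge G_\sigma\chi_\sigma=1$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{th-chat}
For every $\pi\in\Pol_0$ there is a summable $\gamma\in\CC_{d+1}$ with $\cR(\gamma)=\cR(\pi)$. If $\pi$ is proper, $\gamma$ can be chosen proper.
\end{theorem}
\begin{proof}
By Theorem \ref{th-stat} we may assume that $\pi=\sigma\in\St$. We use the notation of Lemma \ref{lem-W}(b). Let $v(x)$ be the expected total reward of $\sigma$ from $x$ if $w(x)<\infty$, and zero otherwise. Then $|v|\le w\le W$ and $\eta(v)=\cR(\sigma)$.

Fix $x\in\XX_0=\{W<\infty\}$. The measure $\sigma(\cdot|x)$ is carried by $\{a\in\AA(x):QW(x,a)<\infty\}$. By Lemma \ref{lem-tools}(c), there are finitely many actions $a_i$ in this set and weights $\beta_i\ge0$ with
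\begin{equation}\label{eq-cara}
\sum_i\beta_i=1,\qquad\sum_i\beta_i(r+Qv)(x,a_i)=v(x),\qquad\sum_i\beta_i(c+QW)(x,a_i)\le W(x)-e(x).
\end{equation}
Minimize the last sum over the nonnegative weights satisfying the $d+1$ equalities. The minimum is attained at a vertex of this polytope, and a vertex has at most $d+1$ nonzero weights. So \eqref{eq-cara} can be satisfied with $d+1$ actions.

By Lemma \ref{lem-tools}(b), these actions and weights can be chosen as universally measurable functions of $x\in\XX_0$. Extending by $\theta$, we get a universally measurable kernel $\gamma'$. The chosen functions are $\mathfrak X$-measurable on a set $\XX_1\in\mathfrak X$ carrying $\sum_t2^{-t}\eta Q_{\gamma'}^t$. Define $\gamma\in\CC_{d+1}$ to be $\gamma'$ on $\XX_1$ and $\theta$ elsewhere. By induction, $\eta Q_\gamma^t=\eta Q_{\gamma'}^t$, and this measure is carried by $\XX_0\cap\XX_1$.

By \eqref{eq-cara}, under $\PP_\gamma$ the process $\sum_{t<n}(c_t+e(X_t))+W(X_n)$ is a nonnegative supermartingale, and $\sum_{t<n}r(X_t,A_t)+v(X_n)$ is a martingale. In particular $\gamma$ is summable. Since $e$ is bounded away from zero on $E_k$, the time $\rho_k=\rho(E_k)$ is almost surely finite. Moreover,
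\begin{equation}\label{eq-trans}
\EE_\gamma w(X_{\rho_{k_j}})\le\frac1j\EE_\gamma W(X_{\rho_{k_j}})\le\frac{\eta(W)}j .
\end{equation}
As $|v|\le k$ on $E_k$, optional stopping and dominated convergence give
\[
\eta(v)=\EE_\gamma\sum_{t<\rho_k}r(X_t,A_t)+\EE_\gamma v(X_{\rho_k}).
\]
The times $\rho_k$ increase to the hitting time of $\{w=0\}$. There $W=0$, so no reward is earned from that time on. Taking $k=k_j\to\infty$ and using \eqref{eq-trans}, we obtain $\eta(v)=\cR(\gamma)$.

If $\sigma$ is proper, then $w\ge1$ on $\XX_0\setminus\Delta$, and \eqref{eq-trans} gives $\PP_\gamma\{T=\infty\}\le\eta(W)/j$ for all $j$.
\end{proof}

\section{Finite mixtures and the number of randomizations}\label{sec-5}

Theorem \ref{th-chat} allows randomization in every state. We now confine it to at most $d$ atoms, assuming that all deterministic stationary policies are proper.

\begin{definition}
A policy $\sigma\in\CC_{d+1}$ has \emph{at most $d$ randomizations} if there are disjoint atoms $B_1,\dots,B_l$ of $\mu_\sigma^\XX$, with $l\ge0$, and integers $n_i\ge2$ with $\sum_i(n_i-1)\le d$, such that $\sigma(\cdot|x)$ is carried by at most $n_i$ actions for $x\in B_i$ and is a Dirac measure for $x\notin\bigcup_iB_i$.
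\end{definition}

\subsection{Models with finitely many actions}\label{sec-finite}

For $\gamma=\sum_{i=1}^n\beta_i\delta_{\phi_i}$, let $\mathsf M_\gamma$ be the model with actions $1,\dots,n$, kernel $Q(\cdot|x,\phi_i(x))$ and reward $r(x,\phi_i(x))$. The map $(x,i)\mapsto(x,\phi_i(x))$ sends stationary policies of $\mathsf M_\gamma$, and their occupation measures, to those of $\mathsf M$. It preserves state laws, summability and performance, and it keeps deterministic policies deterministic. The policy $\gamma$ lies in its image. Theorem \ref{th-chat} thus reduces our remaining questions to finite action spaces.

Assume in this subsection that $\AA$ has $N<\infty$ elements. Let $\kappa(\cdot|x)$ be uniform on $\AA(x)$, and from now on put $m=\sum_t2^{-t}q_t^\kappa$. By induction on $t$, every policy satisfies $\nu_t^\pi\le N^{t+1}\nu_t^\kappa$, so that $\mu_\pi^\XX\ll m$. Also by induction,
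\begin{equation}\label{eq-cont}
\sigma_n\to\sigma\ \ m\text{-a.e.}\quad\Longrightarrow\quad\nu_t^{\sigma_n}\to\nu_t^\sigma\text{ in total variation, for every }t .
\end{equation}
Let $\cO=\{\mu_\pi:\pi\in\Pol\}$ and $\cO(\alpha)=\{\mu\in\cO:\mu(|r|)<\infty,\ \mu(r)=\alpha\}$. The next lemma provides a local substitute for the compactness used in \cite{FP19,DP1}.

\begin{lemma}\label{lem-compact}
Suppose that $\AA$ is finite and every policy in $\DD$ is proper. There are increasing sets $F_k\subset\Delta^c$, whose union carries $m$, such that $r$ is bounded and every $\mu\in\cO$ is finite on $F_k\times\AA$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\cO$ is convex and compact for the Hausdorff locally convex topology generated by the maps $\mu\mapsto\mu(g)$, where $g$ is bounded and vanishes outside some $F_k\times\AA$.
\item Every element of $\cO$ is generated by a stationary policy.
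\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_0=\II_{\Delta^c}$ and $s_{n+1}(x)=\max_{a\in\AA(x)}Qs_n(x,a)$. These functions decrease to a limit $s$ with $s(x)=\max_{a\in\AA(x)}Qs(x,a)$. If $\phi\in\DD$ attains this maximum, then $s=Q_\phi^ns\le Q_\phi^n\II_{\Delta^c}$, so $\eta(s)=0$. As $Q_\kappa s\le s$, also $m(s)=0$. Put
\[
F_k=\{x\notin\Delta:s_k(x)\le1/2,\ \max_a|r(x,a)|\le k\}.
\]
Under any policy, the conditional probability of $\{T>t+k\}$ given the history at time $t$ is at most $s_k(X_t)$. Hence $q_t^\pi(F_k)\le2\PP_\pi\{t<T\le t+k\}$, and
\begin{equation}\label{eq-unif}
\sup_\pi\sum_{t\ge n}q_t^\pi(F_k)\le2k\,\eta(s_n)\longrightarrow0\qquad(n\to\infty).
\end{equation}

(a) Identify $\nu_t^\pi$ with its density in $L^\infty(\nu_t^\kappa)$, which lies between $0$ and $N^{t+1}$. The equations \eqref{eq-flow} are affine and weak$^*$ closed. By Lemma \ref{lem-markov}(a), the sequences $(\nu_t^\pi)_t$ thus form a convex set, compact for the product of the weak$^*$ topologies. By \eqref{eq-unif}, summation maps this set continuously onto $\cO$.

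(b) Let $z_t(\cdot,a)$ be the density of $\nu_t^\pi(\cdot\times\{a\})$ with respect to $m$. By \eqref{eq-unif} we may take $\sum_tz_t$ finite. For $0<\beta\le1$, let $\sigma_\beta(a|x)$ be proportional to $\sum_t\beta^tz_t(x,a)$ on $\AA(x)$, with $\sigma_\beta=\kappa$ where all these sums vanish. Then $\sigma_\beta\to\sigma_1$ as $\beta\uparrow1$. By \eqref{eq-cont} and \eqref{eq-unif}, we can pass to the limit in Lemma \ref{lem-markov}(b) on each $F_k\times\AA$. This gives $\mu_{\sigma_1}=\mu_\pi$.
\end{proof}

\begin{lemma}\label{lem-extreme}
Under the hypotheses of Lemma \ref{lem-compact}, let $\mu$ be an extreme point of $\cO(\alpha)$. Then $\mu=\mu_\sigma$ for some $\sigma$ with at most $d$ randomizations. Moreover, $\mu$ is a convex combination of the occupation measures of at most $d+1$ summable policies in $\DD$.
\end{lemma}
\begin{proof}
Write $\mu=\mu_\sigma$ with $\sigma\in\St$. Let $f$ be a function on $\XX\times\AA$ with $|f|\le1$ and $f_\sigma=0$. Let $\pi^{t,f}$ apply $(1+f)\sigma$ at time $t$ and $\sigma$ at all other times. Its law has density $1+f(X_t,A_t)$ with respect to $\PP_\sigma$. The mixture of these policies with weights $2^{-t-1}$ therefore has an occupation measure $\mu+\Lambda f\le2\mu$, with $\Lambda$ linear in $f$. On each $F_k\times\AA$ we have
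\[
(\mu+\Lambda f)-(\mu+\Lambda f)^\XX\otimes\sigma=f\sum_t2^{-t-1}\nu_t^\sigma .
\]
So $\Lambda f=0$ implies $f=0$ $\mu$-a.e. If $(\Lambda f)(r)=0$, then $\mu\pm\Lambda f\in\cO(\alpha)$, and extremality gives $\Lambda f=0$. It follows that the bounded functions $f$ with $f_\sigma=0$ span a subspace of $L^\infty(\mu)$ of dimension at most $d$.

Let $R$ be the set of states where $\sigma$ is not a Dirac measure. If $B\subset R$ and $\mu^\XX(B)>0$, the functions
\[
\II_B(x)\big(\II_{\{a'\}}(a)-\sigma(a'|x)\big),\qquad a'\in\AA,
\]
belong to this subspace and are not all zero. Hence $R$ does not contain $d+1$ disjoint sets of positive measure. Up to a null set it is thus a union of disjoint atoms $B_1,\dots,B_l$. On $B_i$ the kernel $\sigma$ is a.e.\ constant. If it charges $n_i$ actions there, the functions above span a space of dimension $n_i-1$. So $\sum_i(n_i-1)\le d$. After a change of $\sigma$ on a $\mu^\XX$-null set, which leaves $\mu_\sigma$ unchanged, the first claim follows. The same argument with no constraint shows that the extreme points of $\cO$ are generated by $\DD$.

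Now consider the submodel whose admissible actions at $x$ are those charged by $\sigma(\cdot|x)$. It satisfies the hypotheses of Lemma \ref{lem-compact}, and the state marginals of its occupation measures are absolutely continuous with respect to $\mu^\XX$. Each of its selectors agrees with $\sigma$ outside $\bigcup B_i$ and is a.e.\ constant on each $B_i$. So these selectors generate only finitely many occupation measures. By the Krein--Milman theorem, $\mu=\sum_{i=1}^n\lambda_i\mu_{\phi_i}$ for some $\phi_i\in\DD$ and $\lambda_i>0$ with $\sum\lambda_i=1$. Taking $n$ minimal makes the $\mu_{\phi_i}$ affinely independent. Each $\phi_i$ is summable because $\lambda_i\mu_{\phi_i}\le\mu$.

If $n>d+1$, some nonzero vector $(u_i)$ satisfies $\sum u_i=0$ and $\sum u_i\cR(\phi_i)=0$. For small $\delta>0$, the measures $\sum(\lambda_i\pm\delta u_i)\mu_{\phi_i}$ are then distinct elements of $\cO(\alpha)$ with midpoint $\mu$, a contradiction.
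\end{proof}

\subsection{General action spaces}

\begin{theorem}\label{th-few}
Suppose that every policy in $\DD$ is proper, and let $\pi\in\Pol_0$. There is a proper summable $\sigma\in\CC_{d+1}$ with at most $d$ randomizations such that $\cR(\sigma)=\cR(\pi)$ and
\[
\mu_\sigma=\sum_{i=1}^{d+1}\lambda_i\mu_{\phi_i}
\]
for some summable $\phi_i\in\DD$ and some $\lambda_i\ge0$ with $\sum_i\lambda_i=1$. In particular, if no stationary policy has an occupation measure whose state marginal has an atom, then $\sigma\in\DD$.
\end{theorem}
\begin{proof}
Let $\gamma$ be given by Theorem \ref{th-chat} and work in $\mathsf M_\gamma$. Put $\alpha=\cR(\gamma)$. By Lemma \ref{lem-extreme}, it suffices to find an extreme point of $\cO(\alpha)$; properness of $\sigma$ then follows from that of the $\phi_i$. Choose $k_j\uparrow\infty$ such that
\[
\ell=|r|\Big(1+\sum_{j\ge1}\II_{F_{k_j}^c}\Big)
\]
satisfies $C=\mu_\gamma(\ell)<\infty$. The map $\mu\mapsto\mu(\ell)=\sup_k\mu((\ell\wedge k)\II_{F_k})$ is lower semicontinuous, so $\cO_1=\{\mu\in\cO:\mu(\ell)\le C\}$ is compact. On $\cO_1$ we have $|\mu(r)-\mu(r\II_{F_{k_j}})|\le C/j$, and so $\mu\mapsto\mu(r)$ is continuous there. Hence the minimizers of $\mu(\ell)$ over $\cO(\alpha)$ form a nonempty compact convex set. This set is a face of $\cO(\alpha)$, and it has an extreme point by the Krein--Milman theorem.
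\end{proof}

\section{Sufficiency of deterministic stationary policies}\label{sec-6}

We turn to atomless models, in which deterministic policies may now fail to be proper or summable. We remove randomization on small sets, while controlling how the reward is distributed over time so that none is lost in the limit.

Until the proof of Theorem \ref{th-det}, assume that $\mathsf M$ is atomless, that $\AA$ is finite, and that the coordinates of $r$ are nonnegative. Let $g$ be their sum, and let $m$ be as in Section \ref{sec-finite}.

Take a refining sequence of finite partitions generating $\mathfrak X_0$, and let $C_n(x)$ be the cell of the $n$th partition containing $x$. The set $C(x)=\bigcap_nC_n(x)$ has no nonempty proper subset in $\mathfrak X_0$. By Definition \ref{def-atomless},
\begin{equation}\label{eq-cell}
Q(C(x)\cap\Delta^c|y,a)=0\qquad\text{for all }x,y,a .
\end{equation}
An atom of a finite measure on $\mathfrak X$ lies, up to a null set, in one cell of each partition, and hence in some $C(x)$. So $\sum_{t\ge1}2^{-t}q_t^\kappa$ is atomless, and therefore so is $m$.

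For $\sigma\in\St$, let $R_\sigma$ be the set of $x\notin\Delta$ at which $\sigma(\cdot|x)$ is not a Dirac measure. The \emph{profile} of a summable policy $\pi$ is
\[
\Psi(\pi)=\Big(\nu_t^\pi\big(g\,\II_{\{j\le g<j+1\}}\big)\Big)_{t,j\in\NN}\in\ell^1(\NN^2).
\]
Its norm is $\|\Psi(\pi)\|=\mu_\pi(g)$.

\begin{lemma}\label{lem-local}
Let $\sigma\in\St$ be summable with $m(R_\sigma)>0$. There exist $B\subset R_\sigma$ with $m(B)>0$ and a summable $\sigma'\in\St$, deterministic on $B$ and equal to $\sigma$ outside $B$, such that
\[
\cR(\sigma')=\cR(\sigma),\qquad\|\Psi(\sigma')-\Psi(\sigma)\|\le m(B).
\]
\end{lemma}
\begin{proof}
Let $f_t=dq_t^\sigma/dm$ and $f=\sum_tf_t$, and let $w$ and $E_k$ be as in Lemma \ref{lem-W}(a). Suppose first that $R_\sigma\cap\{f=0\}$ or $R_\sigma\cap\{w=0\}$ has positive measure. Take this set as $B$, and let $\sigma'$ select on $B$ an action charged by $\sigma$. In the first case $B$ is never visited. In the second, neither policy earns anything after reaching $\{w=0\}$. In both cases the performance and the profile are unchanged.

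Otherwise, $f$ and $w$ are positive $m$-a.e.\ on $R_\sigma$. They are also finite a.e.\ there, because $q_t^\sigma(w)\le\eta(w)<\infty$ and $\mu_\sigma^\XX(E_k)\le k^2\eta(w)$. So there are $k\ge1$, $\AA_0\subset\AA$ and $B_0\subset R_\sigma\cap E_k$ with $m(B_0)>0$ such that, for $x\in B_0$,
\[
0<f(x)\le k,\qquad\sigma(\AA_0|x)=1,\qquad\sigma(a|x)\ge1/k\quad(a\in\AA_0).
\]
Put $\eps=1/(8k^3)$.

\emph{Step 1: choice of $B$.} For $x\in B_0$, the measure $U(\cdot|x)=\sum_{t\ge1}Q_\sigma^t(\cdot\cap B_0|x)$ is finite by Lemma \ref{lem-W}(a). By \eqref{eq-cell}, $U(C_n(x)|x)\to0$. There are only countably many cells, so for one of them, say $C$, the set
\[
B_1=\{x\in B_0\cap C:U(C|x)\le\eps/k\}
\]
has positive measure. If $a\in\AA_0$ is played at $x\in B_1$ and $\sigma$ is used afterwards, the probability of returning to $B_1$ is at most $\eps$.

For $(x,a)\in B_1\times\AA_0$, let $\psi_t(x,a)\in\ell^1(\NN^2)$ be the profile of the process that starts at time $t$ from $(x,a)$ and then follows $\sigma$. Its entries at times before $t$ are zero, and $\|\psi_t(x,a)\|=(g+Qw)(x,a)\le kw(x)\le k^2$. Put
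\[
\bar\psi(x,a)=\sum_t\frac{f_t(x)}{f(x)}\psi_t(x,a).
\]
Since $\ell^1(\NN^2)$ is separable, there are $B\subset B_1$ with $m(B)>0$ and vectors $y_a$ with $\|y_a\|\le k^2$ such that $\|\bar\psi(x,a)-y_a\|\le\eps$ on $B\times\AA_0$.

\emph{Step 2: choice of $\sigma'$.} Consider the embedded model on $B$, with $\sigma$ applied outside $B$ and with action set $\AA_0$. Send the missing mass of $\hat\eta$ and $\hat Q$ to an added absorbing state. As rewards at $(x,a)$, take the expected sum of $r$ from the current step until just before the next visit to $B$, together with the indicators $\II_{\{a'\}}(a)$, $a'\in\AA_0$.

These rewards are bounded and $\hat Q(B|\cdot)\le\eps$, so all policies of this model are proper and summable. The occupation measure of a stationary policy of this model is the restriction to $B\times\AA_0$ of that of its extension by $\sigma$. Its state marginal is finite and absolutely continuous with respect to $m$, hence atomless. Theorem \ref{th-few} now gives a deterministic policy on $B$ with the same embedded performance as $\sigma$. Let $\sigma'$ be its extension by $\sigma$. The reward earned before the first visit to $B$ is unaffected, so
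\begin{equation}\label{eq-match}
\cR(\sigma')=\cR(\sigma),\qquad\mu_{\sigma'}(B\times\{a\})=\mu_\sigma(B\times\{a\})\quad(a\in\AA_0).
\end{equation}

\emph{Step 3: the profile.} Let $b=\mu_\sigma^\XX(B)=\mu_{\sigma'}^\XX(B)\le k\,m(B)$. The time and place of the first visit to $B$ have the same law under both policies. Under each of them, the expected number of later visits is at most $\eps b$. Hence
\begin{equation}\label{eq-tv}
\sum_t|q_t^{\sigma'}-q_t^\sigma|(B)\le2\eps b .
\end{equation}
Replacing $\sigma$ by $\sigma'$ at times $0,1,2,\dots$ in succession gives, coordinate by coordinate,
\[
\Psi(\sigma')-\Psi(\sigma)=\sum_t\int_B\sum_{a\in\AA_0}[\sigma'(a|x)-\sigma(a|x)]\,\psi_t(x,a)\,q_t^{\sigma'}(dx).
\]
By \eqref{eq-tv}, substituting $q_t^\sigma$ for $q_t^{\sigma'}$ changes the right-hand side by at most $4k^2\eps b$ in norm. The result is $\int_B\sum_a[\sigma'(a|x)-\sigma(a|x)]\bar\psi(x,a)\mu_\sigma^\XX(dx)$. Substituting $y_a$ for $\bar\psi(x,a)$ changes this by at most $2\eps b$. By \eqref{eq-match}, what remains is
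\[
\sum_ay_a\int_B\sigma'(a|x)\,(\mu_\sigma^\XX-\mu_{\sigma'}^\XX)(dx),
\]
whose norm is at most $2k^2\eps b$ by \eqref{eq-tv}. Therefore $\|\Psi(\sigma')-\Psi(\sigma)\|\le8k^2\eps b\le m(B)$.
\end{proof}

We return to the general model of Section \ref{sec-2} and prove the last main result.

\begin{theorem}\label{th-det}
Suppose that $\mathsf M$ is atomless. For every $\pi\in\Pol_0$ there is a summable $\phi\in\DD$ with $\cR(\phi)=\cR(\pi)$. If $\pi$ is proper, $\phi$ can be chosen proper.
\end{theorem}
\begin{proof}
Replace $r$ by $(r^+,r^-,\chi)$. Matching this larger performance vector $\alpha$ preserves summability, properness and the original performance. By Theorem \ref{th-chat} we may work in the atomless model $\mathsf M_\gamma$, where $\alpha$ is attained by a stationary policy. We are then in the setting of Lemma \ref{lem-local}.

Let $\mathcal S$ be the nonempty set of summable $\sigma\in\St$ with $\cR(\sigma)=\alpha$, identified when they agree $m$-a.e. Give it the metric
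\[
\operatorname{dist}(\sigma,\sigma')=\int\sum_a|\sigma(a|x)-\sigma'(a|x)|\,m(dx)+\|\Psi(\sigma)-\Psi(\sigma')\| .
\]
This space is complete. Indeed, a Cauchy sequence has a subsequence $\sigma_n$ converging $m$-a.e.\ to some $\sigma\in\St$, and $\Psi(\sigma_n)$ converges in $\ell^1(\NN^2)$. By \eqref{eq-cont}, the limit has the coordinates of $\Psi(\sigma)$. So $\mu_\sigma(g)=\lim\mu_{\sigma_n}(g)=\sum_i\alpha_i$. Truncation and \eqref{eq-cont} also give $\mu_\sigma(r_i)\le\alpha_i$ for each $i$. Hence $\cR(\sigma)=\alpha$, and $\sigma_n\to\sigma$ in $\mathcal S$.

The function $\sigma\mapsto m(R_\sigma)$ is lower semicontinuous on $\mathcal S$ by Fatou's lemma, since the Dirac measures on $\AA$ form a closed set. By Lemma \ref{lem-tools}(d), there is $\sigma\in\mathcal S$ with
\[
m(R_{\sigma'})\ge m(R_\sigma)-\tfrac14\operatorname{dist}(\sigma,\sigma')\qquad\text{for all }\sigma'\in\mathcal S .
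\]
If $m(R_\sigma)>0$, Lemma \ref{lem-local} gives $\sigma'\in\mathcal S$ with $m(R_{\sigma'})=m(R_\sigma)-m(B)$ and $\operatorname{dist}(\sigma,\sigma')\le3m(B)$, where $m(B)>0$. This is a contradiction. So $\sigma$ agrees $m$-a.e.\ with some $\phi\in\DD$, and $\cR(\phi)=\alpha$.
\end{proof}

Theorems \ref{th-few} and \ref{th-det}, together with the convexity of $\cR(\Pol)$, give the following.

\begin{corollary}\label{cor}
Suppose that every policy is proper and summable, as is the case in any absorbing model with bounded rewards. Then
\[
\cR(\Pol)=\cR(\CC_{d+1})=\operatorname{conv}\cR(\DD).
\]
If the model is also atomless, then $\cR(\Pol)=\cR(\DD)$.
\end{corollary}

\begin{remark}\label{rem-sharp}
The following examples show the limits of these results. In each of them $\Delta$ is a single added state.
\begin{enumerate}[label=(\alph*)]
\item \emph{The numbers $d$ and $d+1$ cannot be lowered.} Take one state with $d+1$ actions leading to $\Delta$, whose rewards are affinely independent. The barycenter of these rewards requires all the actions.
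\item \emph{The hypothesis on $\DD$ in Theorem \ref{th-few} cannot be omitted.} From the initial state $0$, action $i\in\{1,\dots,d\}$ leads to state $i$ with no reward. At state $i$ one may stay and earn the $i$th unit vector, or move to $\Delta$ with no reward. A proper summable stationary policy attains $(1,\dots,1)$, while every summable policy in $\DD$ earns $0$. Moreover, a stationary policy attaining this vector uses $d$ actions at $0$ and two at each state $i$, that is, $2d-1$ additional actions.
\item \emph{Theorems \ref{th-chat} and \ref{th-det} fail for summable policies that are neither proper nor stationary.} Let $\Delta^c=[0,1]$ with $\eta$ uniform. The action ``continue'' earns $0$ and draws a new uniform state. The action ``stop'' earns $1$ and leads to $\Delta$. This model is atomless, and every stationary policy earns $0$ or $1$. The policy that stops at time $0$ if $X_0\le1/2$, and otherwise never stops, earns $1/2$.
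\end{enumerate}
\end{remark}

\end{document}
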